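\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\J}{\mathcal{L}}
\DeclareMathOperator{\sgn}{sgn}

\title[Sign-graded posets and random signs]{Sign-graded posets, random signs
and $\gamma$-positivity of $W$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Br\"and\'en's theorem that the $W$-polynomial of a
sign-graded poset has non-negative integer $\gamma$-coefficients. After a
change of variables, a $(P,\om)$-partition never takes equal values at
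comparable elements, so ties may be broken by any rule. We break them by
giving random signs to the labels. The expected contribution of each linear
extension is then a positive multiple of a single polynomial
$t^i(1+t)^{d-2i}$. The proof uses only the definitions.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Reiner and Welker \cite{reinerwelker} deduced from the $g$-theorem that
naturally labeled graded posets have unimodal $W$-polynomials. Br\"and\'en
\cite[Theorem~4.2]{branden04} proved more: if $(P,\om)$ is a sign-graded poset
of rank $r$ with $p$ elements, and $d=p-r-1$, then
\begin{equation}\label{gamma}
W(P,\om;t)=\sum_{i=0}^{\lfloor d/2\rfloor}a_i(P,\om)\,t^i(1+t)^{d-2i}
\end{equation}
for some non-negative integers $a_i(P,\om)$. This property is now called
$\gamma$-positivity; see the survey \cite{athanasiadis}. The purpose of this
note is to prove Br\"and\'en's theorem by one count and one average.

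Throughout, $P$ is a poset with $p$ elements, $1\le p<\infty$, and the
\emph{labeling} $\om$ is a bijection from $P$ to $\{1,\ldots,p\}$. We write
$x\prec y$ when $y$ covers $x$, and $\N=\{0,1,2,\ldots\}$. Following Stanley
\cite{stanley}, we call $\sigma:P\to\{1,2,\ldots\}$ a
\emph{$(P,\om)$-partition} if for all $x<y$
\begin{equation}\label{partition}
\sigma(x)\ge\sigma(y),\quad\text{with strict inequality if }\om(x)>\om(y).
\end{equation}
It is enough to require this for $x\prec y$, since if $\om(x)>\om(y)$ then the
label drops at some step of any saturated chain from $x$ to $y$. Let
$\Omega(P,\om;n)$ count the $(P,\om)$-partitions with values in
$\{1,\ldots,n\}$. The \emph{$W$-polynomial} is
\begin{equation}\label{defW}
W(P,\om;t)=(1-t)^{p+1}\sum_{n\ge0}\Omega(P,\om;n+1)\,t^n .
\end{equation}
We need only the evident fact that this is a power series with integer
coefficients. Finally, $\J(P)$ is the set of \emph{linear extensions} of $P$,
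that is, of listings $\pi=x_1x_2\cdots x_p$ of its elements in which $x$
precedes $y$ whenever $x<y$.

Br\"and\'en has given two proofs of \eqref{gamma}. Both replace $\om$ by a
so-called canonical labeling, use Stanley's formula for $W$ as a descent
enumerator, and then divide $\J(P)$ into classes. In \cite{branden04} the
classes come from the saturated extensions of $P$. These are shown to be
ordinal sums of anti-chains, which reduces the theorem to the known case of
the Eulerian polynomials \cite{foata}. In \cite[Section~6]{branden08} the
classes are the orbits of a modified Foata--Strehl action. There one needs
that the hopping maps preserve $\J(P)$ and are commuting involutions, and one
then counts descents on an orbit. The theorem has been extended to root
systems by Stembridge \cite{stembridge} and, by way of saturated extensions,
to the equivariant setting by D'Al\`i and Higashitani \cite{dali}.

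In the proof below $\J(P)$ is not divided into classes, and no linear
extension is compared with another. We keep the linear extension fixed and
vary the rule for breaking ties. No relabeling theorem, descent formula or
property of Eulerian polynomials is assumed.

Three ideas are borrowed. The substitution in Section~\ref{parity} is a
variant of the shift by half the rank function in
\cite[Theorem~2.2]{branden04}. Sorting a map into a linear extension, as we do
in Section~\ref{ties}, is Stanley's method \cite{stanley}. Changing the signs
of the letters of a fixed permutation is the device used by Petersen
\cite[Section~13.2]{petersen} for the Eulerian polynomials of type $B$; see
also \cite[Section~5]{zhuang}. What appears to be new is the observation that
the substitution makes all these sign changes available for every sign-graded
poset, so that averaging over them proves the theorem. This is done in
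Section~\ref{main}. In Section~\ref{CD} we read off the Charney--Davis
quantity.

\section{Sign-graded posets and parity}\label{parity}

For $x\prec y$ put $\epsilon(x,y)=\sgn(\om(y)-\om(x))$. The \emph{weight} of a
saturated chain is the sum of $\epsilon$ over its covering relations.

\begin{definition}[\cite{branden04}]
The pair $(P,\om)$ is \emph{sign-graded} of \emph{rank} $r$ if every maximal
chain of $P$ has weight $r$.
\end{definition}

From now on $(P,\om)$ is sign-graded of rank $r$, and $d=p-r-1$. Let $\rho(x)$
be the weight of a saturated chain from a minimal element to $x$. The choice
of chain does not matter, because two such chains can be completed to maximal
chains in the same way. Thus $\rho$ is $0$ at minimal elements and $r$ at
maximal elements, and $\rho(y)-\rho(x)=\epsilon(x,y)$ for $x\prec y$. The
\emph{parity} of $x$ is that of $\rho(x)$.

Call $f:P\to\Z$ \emph{admissible} if it is order-preserving and
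$f(x)\equiv\rho(x)\pmod 2$ for all $x$. The two ends of a covering relation
have opposite parity, so \emph{an admissible map is strictly
order-preserving}.

\begin{lemma}\label{substitution}
Let $n\in\Z$. The number of admissible maps with $0\le f\le 2n+r$ is
$\Omega(P,\om;n+1)$ if $n\ge0$, and is zero if $n<0$.
\end{lemma}

\begin{proof}
The formula $f=\rho+2(n+1-\sigma)$ matches the maps $\sigma:P\to\Z$
bijectively with the maps $f\equiv\rho\pmod2$. For $x\prec y$ we have
$$
f(y)-f(x)=\epsilon(x,y)+2\bigl(\sigma(x)-\sigma(y)\bigr),
$$
so $f$ is order-preserving exactly when $\sigma$ satisfies \eqref{partition}.
For such maps the bounds $f\ge0$ and $\sigma\le n+1$ need only be tested at
minimal elements, where they are equivalent since $\rho=0$. The bounds
$f\le 2n+r$ and $\sigma\ge1$ need only be tested at maximal elements, where
they are equivalent since $\rho=r$.
\end{proof}

\section{Linear extensions and ties}\label{ties}

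Let $\lambda:P\to\Z$ be any injection; it need not be related to $\om$ or to
the order of $P$. Put
$$
e_\lambda(x,y)=
\begin{cases}
\sgn(\lambda(x)-\lambda(y))&\text{if $x$ and $y$ have the same parity,}\\
0&\text{otherwise,}
\end{cases}
$$
and for $\pi=x_1\cdots x_p\in\J(P)$ put
$e_\lambda(\pi)=\sum_{i=1}^{p-1}e_\lambda(x_i,x_{i+1})$.

\begin{proposition}\label{count}
For every injection $\lambda:P\to\Z$,
$$
W(P,\om;q^2)=q^d\sum_{\pi\in\J(P)}q^{e_\lambda(\pi)}.
$$
\end{proposition}

\begin{proof}
By \eqref{defW} and Lemma~\ref{substitution} we have the identity of formal
Laurent series
\begin{equation}\label{pairs}
\frac{q^r\,W(P,\om;q^2)}{(1-q^2)^{p+1}}=\sum_{(n,f)}q^{2n+r},
\end{equation}
where $n\in\Z$ and $f$ is admissible with $0\le f\le 2n+r$. Given such a pair,
list the elements of $P$ by increasing value of $f$, breaking ties by
increasing value of $\lambda$. Since $f$ is strictly order-preserving, the
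list is a linear extension $\pi=x_1\cdots x_p$. Consider the gaps
$$
g_0=f(x_1),\qquad g_i=f(x_{i+1})-f(x_i)\quad(0<i<p),\qquad g_p=2n+r-f(x_p).
$$
They are non-negative and have sum $2n+r$. The outer gaps are even, since
$\rho(x_1)=0$ and $\rho(x_p)=r$. An inner gap $g_i$ is odd if $x_i$ and
$x_{i+1}$ have opposite parity. Otherwise it is even, and it can vanish only
if $\lambda(x_i)<\lambda(x_{i+1})$. In short,
\begin{equation}\label{gaps}
g_0,g_p\in2\N,\qquad g_i\in 1+e_\lambda(x_i,x_{i+1})+2\N\quad(0<i<p).
\end{equation}
Conversely, take $\pi\in\J(P)$ and any numbers satisfying \eqref{gaps}. Then
$f(x_i)=g_0+\cdots+g_{i-1}$ defines an admissible map whose list is $\pi$, and
$g_0+\cdots+g_p=2n+r$ defines an integer $n$ with $0\le f\le 2n+r$. So the
pairs with list $\pi$ contribute $q^{p-1+e_\lambda(\pi)}/(1-q^2)^{p+1}$ to
\eqref{pairs}. Summing over $\pi$ gives the result.
\end{proof}

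\section{The $W$-polynomial as an average}\label{main}

Two elements are \emph{neighbors} in $\pi\in\J(P)$ if they are adjacent in
$\pi$ and have the same parity. An element $x$ is a \emph{slope} of $\pi$ if
it has exactly one neighbor $y$ with $\om(y)<\om(x)$. Let $k(\pi)$ be the
number of slopes of $\pi$.

\begin{theorem}\label{mainthm}
Let $(P,\om)$ be sign-graded of rank $r$, and let $d=p-r-1$. Then the
expansion \eqref{gamma} holds with
\begin{equation}\label{coefficients}
a_i(P,\om)=2^{2i-d}\,\bigl|\{\pi\in\J(P):k(\pi)=d-2i\}\bigr|,
\end{equation}
and these numbers are non-negative integers.
\end{theorem}

\begin{proof}
Choose signs $s_x\in\{-1,1\}$, $x\in P$, independently and uniformly, and let
$\lambda(x)=s_x\om(x)$. This is an injection. Of two numbers, the one with the
larger absolute value decides which is greater:
$$
\sgn(\lambda(x)-\lambda(y))=
\begin{cases}
\phantom{-}s_x&\text{if }\om(x)>\om(y),\\
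-s_y&\text{if }\om(x)<\om(y).
\end{cases}
$$
Fix $\pi\in\J(P)$. In the sum $e_\lambda(\pi)$, an element $x$ thus accounts
for a term $s_x$ if it has a right neighbor with smaller $\om$-label, and for
a term $-s_x$ if it has such a left neighbor. If it has both, the terms
cancel. Hence $e_\lambda(\pi)$ is a sum of $k(\pi)$ independent uniform signs,
one for each slope, and $q^{e_\lambda(\pi)}$ has expectation
$\bigl((q+q^{-1})/2\bigr)^{k(\pi)}$. Taking expectations in
Proposition~\ref{count}, we get
\begin{equation}\label{average}
W(P,\om;q^2)=\sum_{\pi\in\J(P)}q^{d-k(\pi)}
\Bigl(\frac{1+q^2}{2}\Bigr)^{k(\pi)}.
\end{equation}
There is no cancellation on the right, and the left side is a power series in
$q^2$. So $d-k(\pi)\in2\N$ for every $\pi$, and putting $t=q^2$ gives
\eqref{gamma} with the coefficients \eqref{coefficients}. These are integers
by induction on $i$, because the coefficient of $t^i$ in $W(P,\om;t)$ is an
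integer and equals $a_i$ plus an integer combination of
$a_0,\ldots,a_{i-1}$.
\end{proof}

Each polynomial $t^i(1+t)^{d-2i}$ is symmetric about $d/2$ and unimodal, so we
recover the following result of \cite{branden04}, which for naturally labeled
graded posets is due to Reiner and Welker \cite{reinerwelker}.

\begin{corollary}
The coefficients of the $W$-polynomial of a sign-graded poset are symmetric
about $d/2$ and unimodal.
\end{corollary}

Here are two examples. We name the elements by their labels and mark each
change of parity with a bar. For the anti-chain on three elements, $d=2$. The
words $132$ and $231$ have no slope and the other four words have two, so
$W=2t+4\bigl((1+t)/2\bigr)^2=1+4t+t^2$. The disjoint union of the chain
$1\prec3\prec2$ and a point $4$ is not graded, but it is sign-graded with
$r=0$ and $d=3$. Its linear extensions are
$$
41|3|2,\qquad 14|3|2,\qquad 1|3|42,\qquad 1|3|24.
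$$
Each has one slope, so $W=4t(1+t)/2=2t+2t^2$.

Formula \eqref{coefficients} is equivalent to the one that Br\"and\'en
obtained from his group action \cite[Section~6]{branden08}. Indeed, put
$\mu(x)=\pm(p+1-\om(x))$, with the plus sign for elements of odd parity. Then
$\mu$ is canonical in the sense of that paper, and the slopes of $\pi$ are the
double ascents and double descents of the word
$0\,\mu(x_1)\cdots\mu(x_p)\,0$. So $2^{k(\pi)}$ is the size of the orbit of
$\pi$.

\section{The value at $-1$}\label{CD}

Suppose that $d$ is even; otherwise $W(P,\om;-1)=0$ by \eqref{gamma}. The
\emph{Charney--Davis quantity} of $(P,\om)$ is $(-1)^{d/2}W(P,\om;-1)$.
Cutting a linear extension at each change of parity divides it into
\emph{components}. The next statement is a form of
\cite[Theorem~5.2]{branden04} that refers to the given labeling.

\begin{corollary}
The Charney--Davis quantity counts the linear extensions in which every
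component $y_1\cdots y_m$ has odd length and satisfies
$$
\om(y_1)<\om(y_2)>\om(y_3)<\cdots>\om(y_m).
$$
\end{corollary}

\begin{proof}
By Theorem~\ref{mainthm} the quantity equals $a_{d/2}(P,\om)$, the number of
linear extensions without slopes. A component contains no slope exactly when
each interior letter is a local maximum or minimum of $\om$ and neither end
letter has a neighbor with smaller label. This is the stated condition.
\end{proof}

In particular the quantity is non-negative. If $P$ is graded and $\om$ is
order-preserving, then $W(P,\om;t)$ is the $h$-polynomial of a simplicial
$(d-1)$-sphere, the equatorial sphere of \cite{reinerwelker}. As in
\cite{branden04}, these spheres therefore satisfy the inequality
$(-1)^{d/2}h(-1)\ge0$ that Charney and Davis \cite{charney} conjectured for
flag spheres.

\end{document}
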